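\documentclass[11pt, reqno, oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of simultaneous recovery]{A short proof of simultaneous
recovery for semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
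Lin, Liu, Liu and Zhang showed that the Dirichlet-to-Neumann map of a semilinear
heat equation determines both an analytic nonlinearity and a small unknown
initial state. We give a short proof that treats their full and partial data
results together, and that does not need their assumption that the nonlinearity
is known near the boundary. It consists of a first order linearization and two
weighted integrations by parts. The only result quoted from parabolic theory is
the Schauder solvability of the linear Dirichlet problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical setting and main results}

This paper deals with the problem of finding both the nonlinear term and the
initial state of a semilinear heat equation from lateral boundary measurements.
Uniqueness is the main theorem of Lin, Liu, Liu and Zhang
\cite[Theorem 1.3]{LLLZ}, and our purpose is to prove it more simply. We first
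describe the forward model.

Fix $n\ge2$, $T>0$, $\alpha\in(0,1)$, and a bounded domain $\Omega\subset\R^n$
with smooth boundary $\Gamma$ and outer unit normal $\nu$. Write
\[
Q=\Omega\times(0,T),\qquad \Sigma=\Gamma\times(0,T),\qquad
\CC=C^{2+\alpha,1+\alpha/2}(\overline Q).
\]
All coefficients and solutions are real valued. The model is
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\Delta u+b(x,t,u)=0&\text{in }Q,\\
u=f&\text{on }\Sigma,\\
u(\cdot,0)=g&\text{in }\Omega.
\end{cases}
\end{equation}

\begin{defi}[Admissible class]
A function $b:\overline Q\times\R\to\R$ is \emph{admissible} if
$b(\cdot,\cdot,0)=0$ and $y\mapsto b(\cdot,\cdot,y)$ is real analytic from $\R$
into $C^{\alpha,\alpha/2}(\overline Q)$. An initial state
$g\in C^{2+\alpha}(\overline\Omega)$ is \emph{compatible} if $g=\Delta g=0$ on
$\Gamma$.
\end{defi}

We denote by $\norm f$ and $\norm g$ the norms in
$C^{2+\alpha,1+\alpha/2}(\overline\Sigma)$ and $C^{2+\alpha}(\overline\Omega)$.
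For admissible $b$, small compatible $g$ and small $f\in C_c^\infty(\Sigma)$,
problem \eqref{eq:main} has a unique solution $u^f\in\CC$ (see
Section~\ref{sec:forward}).

We turn to the measurements. For $\omega\in\mathbb S^{n-1}$, put
\[
\Gamma_{\pm,\omega}=\{x\in\Gamma:\ \pm\,\omega\cdot\nu(x)\ge0\}.
\]
Fix a direction $\omega_0$ and open neighborhoods $\U_\pm$ of
$\Gamma_{\pm,\omega_0}$ in $\Gamma$, and let $\V_\pm=\U_\pm\times(0,T)$. The full
and the partial Dirichlet-to-Neumann (DN) maps are defined for small $f$ by
\[
\Lambda_{b,g}(f)=\p_\nu u^f|_\Sigma\quad\big(f\in C_c^\infty(\Sigma)\big),\qquad
\Lambda^{\mathrm P}_{b,g}(f)=\p_\nu u^f|_{\V_-}\quad
\big(f\in C_c^\infty(\V_+)\big).
\]

\begin{itemize}
\item \textbf{Inverse Problem.} Does $\Lambda_{b,g}$, or even
$\Lambda^{\mathrm P}_{b,g}$, determine the pair $(b,g)$?
\end{itemize}

\begin{thm}[Simultaneous recovery, semilinear case]\label{thm:main}
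For admissible $b_1,b_2$ there is a $\delta>0$ with the following property. Let
$g_1,g_2$ be compatible with $\norm{g_j}<\delta/2$, and suppose that one of the
following conditions holds.
\begin{itemize}
\item[(a)] (Full data) $\Lambda_{b_1,g_1}(f)=\Lambda_{b_2,g_2}(f)$ for all
sufficiently small $f\in C_c^\infty(\Sigma)$.
\item[(b)] (Partial data)
$\Lambda^{\mathrm P}_{b_1,g_1}(f)=\Lambda^{\mathrm P}_{b_2,g_2}(f)$ for all
sufficiently small $f\in C_c^\infty(\V_+)$.
\end{itemize}
Then $g_1=g_2$ in $\Omega$ and $b_1=b_2$ in $Q\times\R$.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} contains both parts of \cite[Theorem 1.3]{LLLZ}.
\begin{itemize}
\item[(a)] In that theorem $b_j$ is analytic with values in the smaller space
$\CC$, the $g_j$ vanish on $\Gamma$ with their derivatives up to order two, and
the DN maps agree on a larger class of inputs.
\item[(b)] Its partial data statement also assumes $b_1=b_2$ in
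$\Omega'\times(0,T)\times\R$ for a connected open set $\Omega'\subset\Omega$ with
$\Gamma\subset\p\Omega'$. We do not use this assumption.
\end{itemize}
\end{rmk}

For linear equations, a rescaling removes the smallness condition. This gives
\cite[Theorem 1.4]{LLLZ}, again with no assumption near the boundary.

\begin{thm}[Simultaneous recovery, linear case]\label{thm:linear}
For $j=1,2$, let $b_j(x,t,y)=q_j(x,t)y$ with
$q_j\in C^{\alpha,\alpha/2}(\overline Q)$, and let $g_j$ be compatible. If the
two full DN maps agree on $C_c^\infty(\Sigma)$, or the two partial DN maps agree
on $C_c^\infty(\V_+)$, then $q_1=q_2$ and $g_1=g_2$.
\end{thm}

Theorems 1.1 and 1.2 of \cite{LLLZ} concern the recovery of $g$ alone in a
different model, and we do not discuss them.

\subsection{Background and comparison with earlier proofs}

The proof in \cite{LLLZ} differentiates the DN map to every order at $f=0$. It
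takes complex geometrical optics (CGO) solutions from Choulli and Kian
\cite{CK}, who obtain them from a boundary Carleman estimate and the
Hahn--Banach theorem. Two Runge approximation lemmas then replace these by
classical solutions. The second lemma rests on a unique continuation theorem,
and it is the reason for the assumption near the boundary. The strong maximum
principle is used for the higher Taylor coefficients of $b$. Finally, $g$ is
found from a stability estimate based on two more Carleman inequalities.

Several related results have zero initial data. Kian and Uhlmann \cite{KU}
recover general nonlinearities from full data. Kian, Liimatainen and Lin
\cite{KLL} drop the condition $b(\cdot,\cdot,0)=0$ and determine an analytic $b$
up to a gauge, by higher order linearization. Feizmohammadi, Kian and Uhlmann
\cite{FKU} allow measurements on any open part of $\Gamma$ when $b$ has no linear
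term.

Any proof of Theorem~\ref{thm:main} must establish two linear facts, since both
are special cases of it. One is that the partial DN map determines a potential
$q(x,t)$ (take $g_1=g_2=0$). The other is unique continuation from $\V_-$ (take
$b_1=b_2=qy$). Both are known, see \cite{CK} and \cite{SS}, but quoting them would
leave most of the work outside the paper. We prove each by one weighted
integration by parts. The three parts of our argument relate to earlier work as
follows.

\emph{The potential.} Recovering $q$ from products of exponential solutions goes
back to Isakov \cite{Isa91}, and we use the same real phase as \cite{CK}. For
full data, Feizmohammadi \cite[Proposition 4.1]{Fei} bounds the CGO remainder by
an energy estimate with an exponential multiplier. The partial data results in
\cite{KLL,Bui} combine that method with a boundary Carleman estimate. They use
other observation sets and do not restrict the inputs. When the inputs are
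restricted too, as in \cite{CK,ZDJ}, the CGO solutions come from a Carleman
estimate by duality, and their traces are distributions. Our main simplification
is to let Feizmohammadi's multiplier \emph{vanish} on the part of $\Gamma$ where
no input is allowed (Lemma~\ref{lem:cgo}). The Dirichlet data can then just be cut
off there, and the CGO solution is the classical solution with explicit smooth
data. This part of the proof therefore needs no Carleman estimate, duality,
transposition solutions or approximation. Behind it is the familiar fact that a
vanishing viscosity limit forgets the data on the outflow boundary; see for
instance \cite{Bar}.

\emph{Unique continuation.} Lemma~\ref{lem:ucp} is a Carleman argument. It follows
the linear weight computation of Bukhgeim and Uhlmann \cite{BU}, in the parabolic
form of \cite{CK}, but the slope of the weight grows with time. The resulting
phase is of the kind found in the Avron--Herbst formula \cite{AH}. It localizes
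in time, so no initial condition is needed.

\emph{The nonlinear step.} We use Isakov's first order linearization
\cite{Isa93}, at every small input. Johansson, Nurminen and Salo \cite{JNS} used
this scheme to determine an elliptic nonlinearity up to a gauge, and Steps 1 and
2 of Section~\ref{sec:proof} adapt their argument. Step 3 removes the gauge by
means of a common value of $b_1$ and $b_2$, as in \cite[Corollary 2.1]{KLL}. There
is no induction on the order of linearization and no use of the maximum
principle.

\medskip

Section~\ref{sec:forward} treats the forward problem. Section~\ref{sec:ucp}
proves the unique continuation lemma that identifies the initial state.
Section~\ref{sec:recovery} constructs the CGO solutions and proves
Theorems~\ref{thm:main} and~\ref{thm:linear}.

\section{Well-posedness and linearization}\label{sec:forward}

We quote the following classical result
\cite[Chapter IV, Theorem 5.2]{LSU}.

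\begin{lem}[Schauder solvability]\label{lem:schauder}
Let $q,F\in C^{\alpha,\alpha/2}(\overline Q)$,
$f\in C^{2+\alpha,1+\alpha/2}(\overline\Sigma)$ and
$g\in C^{2+\alpha}(\overline\Omega)$ satisfy $f=g$ and $f_t=\Delta g-qg+F$ on
$\Gamma\times\{0\}$. Then there is a unique $v\in\CC$ with
\[
(\p_t-\Delta+q)v=F\ \text{ in }Q,\qquad v|_\Sigma=f,\qquad v(\cdot,0)=g.
\]
It satisfies
$\norm v_\CC\le C(\norm F_{C^{\alpha,\alpha/2}(\overline Q)}+\norm f+\norm g)$,
with $C$ independent of $F,f,g$.
\end{lem}

For $h\in C_c^\infty(\Sigma)$, we write $S_qh$ for the solution with $F=0$, $f=h$
and $g=0$. The next statement is standard (compare \cite[Section 2]{LLLZ}).

\begin{prop}[Local well-posedness]\label{prop:forward}
For admissible $b$ there is a $\delta>0$ such that \eqref{eq:main} has a unique
solution $u^f\in\CC$ whenever $g$ is compatible, $f\in C_c^\infty(\Sigma)$ and
$\norm f+\norm g<\delta$. Moreover, $q=\p_yb(\cdot,\cdot,u^f)$ belongs to
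$C^{\alpha,\alpha/2}(\overline Q)$, and for every $h\in C_c^\infty(\Sigma)$,
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\Big|_{s=0}u^{f+sh}=S_qh\quad\text{in }\CC.
\end{equation}
\end{prop}

\begin{proof}
Let $X$ be the Banach space of all $u\in\CC$ with $u=u_t=\Delta u=0$ on
$\Gamma\times\{0\}$. Let $Y$ be the Banach space of triples $(F,f,g)$ with the
regularity of Lemma~\ref{lem:schauder} and with $F=f=f_t=g=\Delta g=0$ on
$\Gamma\times\{0\}$. Near $y=0$ we have a convergent expansion
$b=\sum_{k\ge1}c_ky^k$ in the Banach algebra
$C^{\alpha,\alpha/2}(\overline Q)$. Hence, for small $u\in X$, both
$b(\cdot,\cdot,u)$ and $\p_yb(\cdot,\cdot,u)$ lie in this algebra, and
\[
\mathcal G(u)=\big(u_t-\Delta u+b(\cdot,\cdot,u),\ u|_\Sigma,\ u(\cdot,0)\big)
\]
is a $C^1$ map into $Y$, with $\mathcal G(0)=0$ and
\[
\mathcal G'(u)v=\big(v_t-\Delta v+\p_yb(\cdot,\cdot,u)v,\ v|_\Sigma,\
v(\cdot,0)\big).
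\]
By Lemma~\ref{lem:schauder}, $\mathcal G'(0):X\to Y$ is an isomorphism. So
$\mathcal G$ has a $C^1$ local inverse on a ball of some radius $\delta$ about
$0\in Y$, and we set $u^f=\mathcal G^{-1}(0,f,g)$. Differentiating
$\mathcal G(u^{f+sh})=(0,f+sh,g)$ gives \eqref{eq:derivative}.

The difference $w$ of any two solutions in $\CC$ satisfies
$|w_t-\Delta w|\le M|w|$ for some $M$, because $\p_yb$ is continuous on
$\overline Q\times\R$. It vanishes on $\Sigma$ and at $t=0$. Thus
$\frac{d}{dt}\int_\Omega w^2\le2M\int_\Omega w^2$, and $w=0$.
\end{proof}

\section{Unique continuation and the initial data}\label{sec:ucp}

The following lemma assumes nothing at $t=0$, which is why it will identify the
initial state.

\begin{lem}[Unique continuation]\label{lem:ucp}
Let $\omega\in\mathbb S^{n-1}$ and $M\ge0$. If $w\in\CC$ satisfies
\[
|w_t-\Delta w|\le M|w|\ \text{ in }Q,\qquad w=0\ \text{ on }\Sigma,\qquad
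\p_\nu w=0\ \text{ on }\Gamma_{-,\omega}\times(0,T),
\]
then $w=0$ on $\overline Q$.
\end{lem}

\begin{proof}
Fix $t_0\in(0,T)$, and take $\chi\in C_c^\infty(0,T)$ equal to $1$ near $t_0$.
For $\rho>0$, set
\[
\beta(t)=t_0^2\,t-\tfrac13t^3,\qquad
\phi=\rho^2\beta(t)-\rho t\,\omega\cdot x,\qquad z=e^\phi\chi w.
\]
Then $e^\phi(\p_t-\Delta)(\chi w)=Az-(\Delta z+pz)$, where
\[
A=\p_t-2\rho t\,\omega\cdot\nabla,\qquad
p=\phi_t+|\nabla\phi|^2=\rho^2t_0^2-\rho\,\omega\cdot x.
\]
We square this identity and keep only the cross term
$-2\int_QAz\,(\Delta z+pz)$. Since $z$ vanishes on $\Sigma$ and for $t$ near $0$
and $T$, its three parts are
\begin{align*}
-2\int_Q pz\,Az&=\int_Q(Ap)\,z^2=2\rho^2\int_Q tz^2,\\
-2\int_Q z_t\,\Delta z
&=\int_0^T\frac{d}{dt}\norm{\nabla z(\cdot,t)}_{L^2(\Omega)}^2\,dt=0,\\
4\rho\int_Q t\,(\omega\cdot\nabla z)\,\Delta z
&=2\rho\int_\Sigma t\,(\omega\cdot\nu)\,(\p_\nu z)^2\ \ge\ 0.
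\end{align*}
The second line needs no mixed derivatives of $z$: apply Green's formula to a
difference quotient of $\norm{\nabla z(\cdot,t)}_{L^2(\Omega)}^2$. The third line
uses
\[
2(\omega\cdot\nabla z)\Delta z
=\operatorname{div}\big(2(\omega\cdot\nabla z)\nabla z-|\nabla z|^2\omega\big)
\]
and $\nabla z=(\p_\nu z)\nu$ on $\Sigma$. It is nonnegative because
$\p_\nu z=e^\phi\chi\,\p_\nu w$ vanishes where $\omega\cdot\nu\le0$. Consequently
\[
2\rho^2\int_Qtz^2\le\int_Qe^{2\phi}\big|(\p_t-\Delta)(\chi w)\big|^2
\le2M^2\int_Qz^2+2\int_Qe^{2\phi}(\chi'w)^2.
\]
For large $\rho$ we have $\rho^2t-M^2\ge1$ on $\supp\chi$, and so
\begin{equation}\label{eq:carleman}
\int_Qe^{2\phi}(\chi w)^2\le\int_Qe^{2\phi}(\chi'w)^2.
\end{equation}

The maximum of $\beta$ on $[0,T]$ is attained only at $t_0$. Hence there are
$\sigma>0$ and an open interval $I\ni t_0$ on which $\chi=1$ and
$\beta\ge\sigma+\max_{\supp\chi'}\beta$. As $\phi=\rho^2\beta+O(\rho)$ uniformly
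in $Q$, \eqref{eq:carleman} gives
\[
\int_{\Omega\times I}w^2\le Ce^{C\rho-2\sigma\rho^2}\longrightarrow0
\quad\text{as }\rho\to\infty.
\]
Thus $w(\cdot,t_0)=0$ for every $t_0\in(0,T)$, and $w=0$ on $\overline Q$ by
continuity.
\end{proof}

\section{Simultaneous recovery}\label{sec:recovery}

\subsection{CGO solutions and their consequences}

Call $a\in C^\infty(\overline Q)$ an \emph{amplitude for $\omega$} if
$\omega\cdot\nabla a=0$ and $a$ vanishes for $t$ near $0$ and $T$.

\begin{lem}[CGO solutions with smooth partial data]\label{lem:cgo}
Let $q\in C^{\alpha,\alpha/2}(\overline Q)$ and $\omega\in\mathbb S^{n-1}$. Let
$\U$ be an open neighborhood of $\Gamma_{+,\omega}$ in $\Gamma$, and let $a$ be an
amplitude for $\omega$. Then there are $h_\rho\in C_c^\infty(\U\times(0,T))$,
$\rho>0$, such that
\begin{equation}\label{eq:cgo}
S_qh_\rho=e^{\rho\,\omega\cdot x+\rho^2t}\,(a+r_\rho)
\end{equation}
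and $\norm{r_\rho}_{L^2(Q)}=O(\rho^{-1/2})$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
We first construct a cutoff $\eta\in C_c^\infty(\U)$ and a multiplier
$\psi\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{eq:psi}
\psi\ge0\ \text{ and }\ \omega\cdot\nabla\psi>0\ \text{ on }\overline\Omega,
\qquad(1-\eta)\psi=0\ \text{ on }\Gamma.
\end{equation}
Take a nonnegative $\zeta\in C_c^\infty(\R^n)$ with $\zeta>0$ on
$\Gamma_{+,\omega}$ and $\Gamma\cap\supp\zeta\subset\U$, and choose $\eta$ equal to
$1$ on $\Gamma\cap\supp\zeta$. Let $d\in C^\infty(\overline\Omega)$ be positive in
$\Omega$ and equal, near $\Gamma$, to the distance to $\Gamma$. Put
$\psi_0=d+\zeta\ge0$. A zero of $\psi_0$ lies in
$\Gamma\setminus\Gamma_{+,\omega}$ and is a minimum point of $\zeta$, so at such a
point $\omega\cdot\nabla\psi_0=-\omega\cdot\nu>0$. Therefore $\psi_0$ has a
positive lower bound on the compact set $\{\omega\cdot\nabla\psi_0\le0\}$, and
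$\omega\cdot\nabla\psi_0+N\psi_0>0$ on $\overline\Omega$ for some large $N$. Then
$\psi=e^{N\omega\cdot x}\psi_0$ satisfies \eqref{eq:psi}.

Now let $h_\rho=e^{\rho\,\omega\cdot x+\rho^2t}\,\eta a$ on $\Sigma$, and define
$r=r_\rho\in\CC$ by \eqref{eq:cgo}. Since $\omega\cdot\nabla a=0$,
\[
\begin{cases}
r_t-\Delta r-2\rho\,\omega\cdot\nabla r+qr=F:=-(\p_t-\Delta+q)a&\text{in }Q,\\
r=(\eta-1)a&\text{on }\Sigma,\\
r(\cdot,0)=0&\text{in }\Omega.
\end{cases}
\]
Multiply the equation by $2\psi r$ and integrate by parts. By \eqref{eq:psi} we
have $\psi r=0$ on $\Sigma$, so the boundary terms that contain $\rho$ or
$\p_\nu r$ vanish. What remains is
\begin{multline*}
\int_\Omega\psi\,r(\cdot,T)^2+2\int_Q\psi|\nabla r|^2
+\int_Q\big(2\rho\,\omega\cdot\nabla\psi-\Delta\psi+2q\psi\big)r^2\\
=2\int_Q\psi Fr-\int_\Sigma(\eta-1)^2a^2\,\p_\nu\psi.
\end{multline*}
The first two terms are nonnegative, and neither $F$ nor the last integral
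depends on $\rho$. With $c=\min_{\overline\Omega}\omega\cdot\nabla\psi>0$ and
$2|Fr|\le F^2+r^2$, we obtain $(2c\rho-C)\norm r_{L^2(Q)}^2\le C$ for a constant
$C$ independent of $\rho$.
\end{proof}

\begin{cor}[Denseness of nonvanishing points]\label{cor:dense}
Let $q\in C^{\alpha,\alpha/2}(\overline Q)$. The points at which $S_qh\ne0$ for
some $h\in C_c^\infty(\V_+)$ are dense in $Q$.
\end{cor}

\begin{proof}
Otherwise all these solutions vanish on a ball $B\Subset Q$. Apply
Lemma~\ref{lem:cgo} with $\omega_0$, $\U_+$ and an amplitude $a=a(t)$ equal to $1$
on $B$. Then $r_\rho=-1$ on $B$ for all $\rho$, which contradicts
$\norm{r_\rho}_{L^2(Q)}\to0$.
\end{proof}

\begin{cor}[Uniqueness of the potential]\label{cor:potential}
Let $q_1,q_2\in C^{\alpha,\alpha/2}(\overline Q)$. If
$\p_\nu S_{q_1}h=\p_\nu S_{q_2}h$ on $\V_-$ for all $h\in C_c^\infty(\V_+)$, then
$q_1=q_2$.
\end{cor}

\begin{proof}
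We have $\pm\,\omega_0\cdot\nu<0$ on the compact set $\Gamma\setminus\U_\pm$.
Hence $\Gamma_{\pm,\omega}\subset\U_\pm$ for all unit vectors $\omega$ near
$\omega_0$. Fix such an $\omega$, an amplitude $a$ for $\omega$, and
$a^*\in C_c^\infty(0,T)$ with $a^*a=a$.

Lemma~\ref{lem:cgo} gives $h_\rho\in C_c^\infty(\V_+)$ such that
$v_1=S_{q_1}h_\rho$ has the form \eqref{eq:cgo}. Apply the lemma also to
$q_2(x,T-t)$, $-\omega$, $\U_-$ and $a^*(T-t)$. After reversing time and
multiplying by $e^{-\rho^2T}$, we get a solution
\[
v^*=e^{-\rho\,\omega\cdot x-\rho^2t}(a^*+r^*_\rho)\in\CC,\qquad
\norm{r_\rho^*}_{L^2(Q)}\to0,
\]
of $(-\p_t-\Delta+q_2)v^*=0$ that vanishes at $t=T$ and on
$\Sigma\setminus\V_-$.

The function $v=v_1-S_{q_2}h_\rho$ solves $(\p_t-\Delta+q_2)v=(q_2-q_1)v_1$. It
vanishes on $\Sigma$ and at $t=0$, and $\p_\nu v=0$ on $\V_-$. By Green's formula,
\[
\int_Q(q_2-q_1)(a+r_\rho)(a^*+r_\rho^*)=\int_Q(q_2-q_1)v_1v^*
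=-\int_\Sigma v^*\,\p_\nu v=0.
\]
Letting $\rho\to\infty$ yields $\int_Q(q_2-q_1)a=0$.

Take for $a$ the real and imaginary parts of $\chi(t)e^{-i\xi\cdot x}$, where
$\chi\in C_c^\infty(0,T)$ and $\xi\perp\omega$. Since $\chi$ is arbitrary,
\begin{equation}\label{eq:fourier}
\int_\Omega(q_2-q_1)(x,t)\,e^{-i\xi\cdot x}\,dx=0\qquad(0<t<T).
\end{equation}
As $n\ge2$, there is a nonzero $\xi_0\perp\omega_0$. For every $\xi$ near $\xi_0$
we may take $\omega$ to be the normalized projection of $\omega_0$ onto
$\xi^\perp$. So \eqref{eq:fourier} holds for $\xi$ in an open set. Its left side is
analytic in $\xi$, hence it vanishes for all $\xi$, and $q_1=q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $\delta$ be the smaller of the constants that
Proposition~\ref{prop:forward} gives for $b_1$ and $b_2$. Condition (a) implies
(b), so we assume (b). Thus, for some $\varepsilon\in(0,\delta/2)$, the partial DN
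maps agree on
\[
\mathcal B=\{f\in C_c^\infty(\V_+):\ \norm f<\varepsilon\}.
\]
Let $u_j^f$ be the solution of \eqref{eq:main} with $(b,g)=(b_j,g_j)$.

\medskip
{\it Step 1. The difference of the solutions does not depend on the input}
\medskip

\noindent Fix $f\in\mathcal B$ and put $q_j=\p_yb_j(\cdot,\cdot,u_j^f)$. For
$h\in C_c^\infty(\V_+)$ and small $s$, we have
$\p_\nu u_1^{f+sh}=\p_\nu u_2^{f+sh}$ on $\V_-$. By \eqref{eq:derivative}, this
implies $\p_\nu S_{q_1}h=\p_\nu S_{q_2}h$ on $\V_-$.
Corollary~\ref{cor:potential} gives $q_1=q_2$, and \eqref{eq:derivative} now shows
that
\[
\frac{d}{ds}\Big|_{s=0}\big(u_1^{f+sh}-u_2^{f+sh}\big)=0.
\]
Since $\mathcal B$ is convex, $w=u_1^f-u_2^f\in\CC$ is independent of
$f\in\mathcal B$. Note that
\begin{equation}\label{eq:w}
w=0\ \text{ on }\Sigma,\qquad\p_\nu w=0\ \text{ on }\V_-,\qquad
w(\cdot,0)=g_1-g_2.
\end{equation}

\medskip
{\it Step 2. A relation between the nonlinearities}
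\medskip

\noindent Subtracting the equations for $u_1^f=u_2^f+w$ and $u_2^f$, we find that
\begin{equation}\label{eq:gauge}
(w_t-\Delta w)(x,t)+b_1\big(x,t,y+w(x,t)\big)=b_2(x,t,y)
\end{equation}
whenever $y=u_2^f(x,t)$ for some $f\in\mathcal B$. By \eqref{eq:derivative} at
$f=0$ and Corollary~\ref{cor:dense}, for each $(x,t)$ in a dense subset of $Q$
there is an $h\in C_c^\infty(\V_+)$ with
$\frac{d}{ds}\big|_{s=0}u_2^{sh}(x,t)\ne0$. At such a point the values
$u_2^{sh}(x,t)$, for small $s$, fill an interval of positive length. Both sides of
\eqref{eq:gauge} are analytic in $y\in\R$, so there \eqref{eq:gauge} holds for all
$y$. By continuity in $(x,t)$, it holds on all of $Q\times\R$.

\medskip
{\it Step 3. Recovery of the initial state and the nonlinearity}
\medskip

\noindent Put $y=0$ in \eqref{eq:gauge}. Since $b_1$ and $b_2$ vanish at $y=0$ and
$w$ is bounded,
\[
|w_t-\Delta w|=|b_1(\cdot,\cdot,w)|\le M|w|\quad\text{in }Q
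\]
for some $M$. By \eqref{eq:w} and Lemma~\ref{lem:ucp} with $\omega=\omega_0$, we
get $w=0$ on $\overline Q$. Hence $g_1=g_2$ by \eqref{eq:w}, and $b_1=b_2$ in
$Q\times\R$ by \eqref{eq:gauge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

\begin{proof}
By Lemma~\ref{lem:schauder}, the DN maps are defined for data of any size. In
either case the partial maps agree. Linearity gives
$\Lambda^{\mathrm P}_{b_j,\lambda g_j}(f)
=\lambda\,\Lambda^{\mathrm P}_{b_j,g_j}(f/\lambda)$ for $\lambda>0$. For small
$\lambda$, Theorem~\ref{thm:main} therefore applies to the pairs
$(b_j,\lambda g_j)$, and it yields $q_1=q_2$ and $g_1=g_2$.
\end{proof}

\end{document}
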